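\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Algebraic symplectic realizations of Poisson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the existence of symplectic realizations in the algebraic category, a problem left open by Broka and Xu. First we show that a smooth Poisson variety has an algebraic symplectic realization whenever it is generically symplectic, or a limit of generically symplectic varieties, with no assumption on the degeneracy divisor. Over a dense open subset the same holds for Poisson varieties with enough rational Casimirs. Then we show that the algebraic analogue of the Karasev--Weinstein theorem is false: there is a projective Poisson fivefold none of whose algebraic symplectic realizations has a section.
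\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Two existence theorems underlie much of Poisson geometry. Locally, every Poisson manifold $P$ is the image of a symplectic manifold $S$ under a Poisson submersion; see Weinstein \cite{We1}. Globally, there is such a \emph{symplectic realization} $S\to P$ which is \emph{strict}, meaning that it has a section with Lagrangian image; see Karasev \cite{Ka} and Weinstein \cite{We2}. Both statements hold for holomorphic Poisson manifolds too \cite{LSX,BX}.

The general constructions of realizations, for instance those of \cite{CF,CrMa,BX}, use flows of vector fields. Hence they produce transcendental functions even when the bracket is polynomial. Broka and Xu point out, at the end of the introduction of \cite{BX}, that the realization problem remains open for algebraic Poisson varieties. The problem has two parts:
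\begin{quote}
Let $(P,\Pi)$ be a smooth complex algebraic Poisson variety.
\begin{itemize}
\item[a)] Is there a surjective Poisson submersion $S\to P$ in which $S$, its symplectic form and the map are all algebraic?
\item[b)] Is there a strict one, as in the smooth and holomorphic categories?
\end{itemize}
\end{quote}
In this paper we settle b) in the negative, and we answer a) positively for a large class of Poisson varieties. We do not decide a) for arbitrary $P$.

In the first part (sections \ref{exist}--\ref{generic}) we deal with a). Recall that $P$ is generically symplectic if $\Pi$ is non-degenerate on a dense open subset. We prove (Thm.~\ref{main}):
\begin{quote}
\emph{If $P$ is generically symplectic, or more generally a limit of generically symplectic varieties, then $P$ has an algebraic symplectic realization.}
\end{quote}
The divisor along which $\Pi$ degenerates may be non-reduced and arbitrarily singular. The realization is explicit. Its points are small discs $\gamma(z)$ in $P$, the map to $P$ is $\gamma\mapsto\gamma(0)$, and the symplectic form is the mean value of $\Pi^{-1}$ over the boundary of the disc. It is algebraic because this mean value is a finite sum of residues. In section \ref{ex} we extend the result to Poisson subvarieties, and to Poisson varieties with enough commuting symmetries. In section \ref{generic} we give a necessary and sufficient condition for a dense open subset of $P$ to have an algebraic realization. We verify it whenever the general leaves are cut out by rational Casimirs (Thm.~\ref{casimirs}).

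The second part (section \ref{strict}) is devoted to b). We prove (Thm.~\ref{nosection}):
\begin{quote}
\emph{There is a smooth projective Poisson variety of dimension five which has algebraic symplectic realizations, but none with a section, Lagrangian or not.}
\end{quote}
So the Karasev--Weinstein theorem fails in the algebraic category, and it does so even if one allows realizations of arbitrarily large dimension.\\

Explicit realizations were known in special cases, usually as source maps of symplectic groupoids. Closest to our results are the blow-up construction of Gualtieri and Li \cite{GL} for log symplectic manifolds with smooth degeneracy divisor, and the formulas of Li and Rupel \cite{LR} for log-canonical brackets; for surfaces see also \cite{Surf}. We know of no earlier existence theorem for algebraic realizations that allows arbitrary degenerations.

Several of our tools have precedents. Obtaining a realization by reducing a space of maps is the idea of Cattaneo and Felder \cite{CF}, who use paths in $T^*P$. Symplectic forms on spaces of holomorphic curves occur in the theory of monopoles \cite{FKMM}. Keeping track of the zeros of a function along an arc is how Drinfeld \cite{Dr} obtains finite dimensional models of arc spaces. Section \ref{generic} uses a well-known variant of Gotay's coisotropic embedding \cite{Go}. The example of section \ref{strict} is built from a holomorphic version of the non-integrable Lie algebroid of Almeida and Molino \cite{AlMo}.\\

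\textbf{Conventions:} Varieties are smooth, separated and of finite type over $\CC$. They need not be connected; in particular the total space of a realization may have several components. Forms, vector fields and maps are algebraic unless we call them holomorphic.

\section{Basic definitions}\label{def}

Let $(P,\Pi)$ be a Poisson variety. We write $\sharp\xi=\Pi(\xi,\cdot)$ and $X_f=\sharp\, df$, so that $X_f(g)=\{f,g\}$ and $[X_f,X_g]=X_{\{f,g\}}$. The symplectic form $\sigma$ on the image of $\sharp$ is determined by
\begin{equation}\label{sigma}
\sigma(w,\sharp\xi)=\xi(w).
\end{equation}
We use the same convention to view a symplectic variety $(S,\omega)$ as a Poisson variety. Thus $p\colon S\to P$ is a Poisson map iff for every $s\in S$ and $\xi\in T^*_{p(s)}P$ the vector $v\in T_sS$ with $\omega(\cdot,v)=p^*\xi$ satisfies $dp(v)=\sharp\xi$.

\begin{defi}
An \emph{algebraic realization of $P$ at $x$} is a symplectic variety $S$ with a Poisson submersion $p\colon S\to P$ whose image contains $x$. If $p$ is surjective we call it an \emph{algebraic realization of $P$}.
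\end{defi}

The image of a submersion is Zariski open. Hence, if $P$ has an algebraic realization at each point, finitely many of them cover $P$, and their disjoint union is an algebraic realization of $P$. Taking products with symplectic vector spaces one can give all components the same dimension.

A holomorphic function $f$ on a connected open subset of $\CC^N$ is a \emph{Nash function} if $c(a,f(a))\equiv0$ for some non-zero polynomial $c$. It is enough to check this near one point. Nash functions are closed under arithmetic operations, differentiation and composition. Regular functions on a variety are Nash when written in \'etale coordinates. We will use the following converse.

\begin{remark}\label{etale}
Let $f_1,\dots,f_k$ be germs of Nash functions at $a\in\CC^N$. Then there are an irreducible variety $S$, an \'etale map $S\to\CC^N$ and a point $s$ over $a$, such that the pullbacks of the $f_i$ are the germs at $s$ of regular functions on $S$. This is the construction of Artin and Mazur \cite{ArMa}: the graph of $(f_1,\dots,f_k)$ is a smooth analytic branch of its Zariski closure, and $S$ is a neighborhood, in the normalization of that closure, of the point determined by this branch.
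\end{remark}

\begin{lemma}\label{residue}
Let $U\subset\CC^N$ be open and connected, and let $\Delta\subset\CC$ be a closed disc contained in an open disc $D$. Let $g,h$ be Nash functions on $U\times D$ such that $h$ has no zeros on $U\times\partial\Delta$. Then
$$I(a)=\frac1{2\pi i}\oint_{\partial\Delta}\frac{g(a,z)}{h(a,z)}\,dz$$
is a Nash function on $U$.
\end{lemma}

\begin{proof}
Clearly $I$ is holomorphic. The number of zeros of $h(a,\cdot)$ in $\Delta$, counted with multiplicity, does not depend on $a$. Choose $a_0$ for which the number of distinct zeros is maximal. Near $a_0$ no zero can split, so the zeros are holomorphic functions $z_j(a)$ with constant multiplicities $m_j$.

Since $h\not\equiv0$, it satisfies a polynomial equation over $\CC[a,z]$ whose constant term $c(a,z)$ is non-zero. Then $c(a,z_j(a))\equiv0$, so $z_j$ is Nash. The residue of $g/h$ at $z_j(a)$ is a polynomial in $1/\partial_z^{m_j}h$ and finitely many $z$-derivatives of $g$ and $h$, all evaluated at $(a,z_j(a))$. Hence $I$ is Nash near $a_0$, and therefore on $U$.
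\end{proof}

\section{Existence of realizations for generically symplectic varieties and their limits}\label{exist}

In this section we construct realizations out of discs. The construction works equally well if the Poisson structure varies with the coordinate of the disc, and this leads to the following notion.

\begin{defi}\label{limit}
A Poisson variety $P$ is a \emph{limit of generically symplectic varieties} if it is a fiber of a submersion $\cP\to B$ onto a curve, where $\cP$ carries a Poisson structure which is tangent to the fibers, restricts to the given one on $P$, and is non-degenerate along the fibers at the points of a dense open subset of $\cP$.
\end{defi}

A generically symplectic $P$ satisfies this with $\cP=P\times\CC$.

We first treat a single disc, which is a matter of linear algebra. Let $\Delta$ be a closed disc centered at $0\in\CC$, and let $\cO$ be the ring of functions holomorphic near $\Delta$. Let $\Pi(z)$ be a skew-symmetric $n\times n$ matrix with entries in $\cO$. Assume that $\det\Pi$ has no zeros on $\partial\Delta$, and let $m$ be its number of zeros in $\Delta$, counted with multiplicity. We obtain a map $\sharp\colon\cO^n\to\cO^n$ from covectors to vectors, and a skew-symmetric form $\sigma$ with meromorphic entries defined by \eqref{sigma}. For $v,w\in\cO^n$ put
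\begin{equation}\label{Omega}
\Omega(v,w)=\frac1{2\pi i}\oint_{\partial\Delta}\sigma\big(v(z),w(z)\big)\,\frac{dz}{z}.
\end{equation}

\begin{lemma}\label{LA}
Let $K=z\,\sharp(\cO^n)$. Then:
\begin{itemize}
\item[a)] $\Omega(w,\sharp\xi)=\xi(0)\big(w(0)\big)$ for all $w,\xi\in\cO^n$;
\item[b)] the kernel of $\Omega$ is $K$;
\item[c)] $K$ has codimension $n+m$ in $\cO^n$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{sigma} the integrand in a) is $\xi(w)\,dz/z$, so a) is Cauchy's formula. It follows that $K\subset\ker\Omega$.

Conversely let $v\in\ker\Omega$, and write $v=z\,\sharp\eta$ with $\eta$ meromorphic and without poles on $\partial\Delta$. Then $\oint\eta(w)\,dz=0$ for all $w\in\cO^n$. If some component of $\eta$ had a pole in $\Delta$, we could multiply it by a polynomial so that exactly one simple pole is left, and the corresponding $w$ would give a non-zero integral. Hence $\eta\in\cO^n$ and $v\in K$.

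Finally, $\cO$ is a principal ideal domain. By the Smith normal form, the codimension of $K$ is the number of zeros of $\det(z\Pi)=z^n\det\Pi$.
\end{proof}

The point of c) is that the rank of $\Omega$ depends only on the total number of zeros of $\det\Pi$. It does not change when these zeros collide, nor does it see the rank of $\Pi$ at the zeros. We now let the disc move.

\begin{thm}\label{main}
Let $P$ be a limit of generically symplectic varieties. Then $P$ has an algebraic realization.
\end{thm}

\begin{proof}
It suffices to construct a realization at a given point $x\in P$. Choose \'etale coordinates $(x_1,\dots,x_n,z)$ on $\cP$ centered at $x$, where $z$ is a coordinate on $B$, so that $P=\{z=0\}$ near $x$. On a polydisc around the origin the Poisson structure is a matrix $\Pi(x,z)$ of Nash functions, and $h=\det\Pi$ is not identically zero. We denote by $\sigma_z$ the inverse of $\Pi(\cdot,z)$. It is a closed $2$-form on the set where $h(\cdot,z)\ne0$.

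Choose $u\in\CC^n$ so that $h(zu,z)\not\equiv0$, put $\gamma_0(z)=zu$, and let $m$ be the order of vanishing of $h(\gamma_0(z),z)$ at $0$. Take $\Delta$ so small that the graph of $\gamma_0$ over $\Delta$ lies in the polydisc and $h(\gamma_0(z),z)$ has no zeros in $\Delta\setminus\{0\}$. Let $\gamma\colon\CC\to\CC^n$ be a polynomial map which is close to $\gamma_0$ on $\Delta$. By Rouch\'e's theorem Lemma \ref{LA} applies to the matrix $\Pi(\gamma(z),z)$, with the same $m$. We denote the resulting objects by $\sharp_\gamma$, $\Omega_\gamma$ and $K_\gamma$.

By Cramer's rule $K_{\gamma_0}\supset z^{m+1}\cO^n$, so we can choose a space $R$ of polynomial maps with
$$R\oplus K_{\gamma_0}=\cO^n.$$
Its dimension is $n+m$. Let $U$ be a small ball around $\gamma_0$ in the affine space $\gamma_0+R$. All tangent spaces of $U$ are equal to $R$, and we define
$$\omega_\gamma=\Omega_\gamma|_{R\times R},\qquad p(\gamma)=\gamma(0).$$
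We view $p$ as a holomorphic map $U\to P$; it sends $\gamma_0$ to $x$.

\emph{The form $\omega$ is symplectic.} For $z\in\partial\Delta$ let $\mathrm{ev}_z(\gamma)=\gamma(z)$. Then
$$\omega=\frac1{2\pi i}\oint_{\partial\Delta}\mathrm{ev}_z^*\sigma_z\,\frac{dz}z$$
is an average of closed holomorphic forms on $U$, hence it is closed and holomorphic. By Lemma \ref{LA} b) it is non-degenerate at $\gamma_0$, and we shrink $U$ so that it is non-degenerate everywhere. Then $R\cap K_\gamma=0$ for all $\gamma\in U$, and Lemma \ref{LA} c) gives
\begin{equation}\label{split}
R\oplus K_\gamma=\cO^n\qquad\text{for all }\gamma\in U.
\end{equation}

\emph{The map $p$ is a Poisson submersion.} Its derivative is $dp(w)=w(0)$. The elements of $K_\gamma$ vanish at $0$, so $dp$ is surjective by \eqref{split}. Let $\xi$ be a covector at $\gamma(0)$, regarded as a constant element of $\cO^n$. By \eqref{split} there is $v\in R$ with $v-\sharp_\gamma\xi\in K_\gamma$. For every $w\in R$, Lemma \ref{LA} gives
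$$\omega_\gamma(w,v)=\Omega_\gamma(w,\sharp_\gamma\xi)=\xi(w(0))=(p^*\xi)(w).$$
Further $dp(v)=v(0)=(\sharp_\gamma\xi)(0)$, which is the image of $\xi$ under the sharp map of $P$. So $p$ is Poisson.

\emph{The realization is algebraic.} Fix $v,w\in R$. By Cramer's rule the integrand of $\omega_\gamma(v,w)$ has the form $g(\gamma,z)\,dz/\big(z\,h(\gamma(z),z)\big)$, where numerator and denominator are Nash functions of $(\gamma,z)$. By Lemma \ref{residue} the coefficients of $\omega$ are Nash functions on $U$. So are the components of $p$ with respect to a closed embedding of an affine neighborhood of $x$ in some $\CC^k$. Remark \ref{etale} gives an irreducible variety $S$, \'etale over $\gamma_0+R$, on which $\omega$ and $p$ are algebraic. Near the distinguished point $s$ the form $\omega$ is symplectic and $p$ is a Poisson submersion to $P$. By irreducibility this holds on a Zariski neighborhood of $s$.
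\end{proof}

\begin{remark}\label{dim}
Let $P$ be generically symplectic of dimension $n$, and let $\mu$ be the multiplicity at $x$ of the divisor $\{\Pi^{n/2}=0\}$. Using the constant family and a general $u$ we have $m=2\mu$, so the realization at $x$ has dimension $n+2\mu$.
\end{remark}

\section{Consequences and examples}\label{ex}

We enlarge the class covered by Thm.~\ref{main} by means of two standard operations, which preserve algebraicity.

\begin{lemma}\label{operations}
Suppose that $P$ has an algebraic realization. Then so does
\begin{itemize}
\item[a)] the target of any surjective Poisson submersion $P\to P'$;
\item[b)] any smooth Poisson subvariety $C\subset P$.
\end{itemize}
\end{lemma}

\begin{proof}
For a) compose the two maps. For b) let $p\colon S\to P$ be a realization and $M=p^{-1}(C)$. For every local function $f$ on $P$ the vector field $X_{p^*f}$ is tangent to $M$, because $X_f$ is tangent to $C$. The symplectic orthogonal $TM^\omega$ is spanned by those $X_{p^*f}$ for which $f|_C=0$, and for these $X_f|_C=0$. Hence $TM^\omega$ is a subbundle of $TM\cap\ker dp$.

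Through any point of $M$ choose a locally closed subvariety $S'\subset M$ with $TS'\oplus TM^\omega=TM|_{S'}$. Then $S'$ is symplectic and $p\colon S'\to C$ is a submersion. The Hamiltonian vector field of $(p^*f)|_{S'}$ is the $TS'$-component of $X_{p^*f}$, so it projects to $X_f|_C$.
\end{proof}

\begin{cor}\label{symm}
Let $P$ be irreducible, and let $V_1,\dots,V_k$ be commuting Poisson vector fields which, together with the Hamiltonian vector fields, span the tangent space at some point. Then $P$ has an algebraic realization.
\end{cor}

\begin{proof}
Discarding some of the $V_i$, we may assume that at a general point they form a basis of a complement to the image of $\sharp$. Then $\Pi+\sum_iV_i\wedge\partial_{t_i}$ is a generically symplectic Poisson structure on $P\times\CC^k$, and the projection to $P$ is Poisson. Apply Thm.~\ref{main} and Lemma \ref{operations} a).
\end{proof}

\begin{cor}\label{component}
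Let $Z$ be an irreducible component of the algebraic set of Poisson structures on an irreducible projective variety $P$. If one member of $Z$ is generically symplectic, then every member of $Z$ has an algebraic realization. The same holds for polynomial Poisson structures of bounded degree on $\CC^n$.
\end{cor}

\begin{proof}
Join the given member to a generically symplectic one by an irreducible curve in $Z$. Let $B$ be the normalization of this curve, and take $\cP=P\times B$ in Def.~\ref{limit}.
\end{proof}

\begin{ep}
Thm.~\ref{main} applies to all log symplectic varieties, among them the elliptic structures on $\PP^{2n}$ described in \cite{Pym}. It also applies to the Hilbert schemes of points of any irreducible surface with a non-zero Poisson structure. Cor.~\ref{symm} applies whenever a torus acts by Poisson automorphisms and the translates of one leaf fill an open set. This includes all log-canonical brackets $\{x_i,x_j\}=\lambda_{ij}x_ix_j$.
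\end{ep}

We carry out the construction in the two simplest cases.

\begin{ep}
Let $\Pi=x\,\partial_x\wedge\partial_y$ and $\gamma_0(z)=(z,0)$. Here $K_{\gamma_0}=z^2\cO^2$, so we can use the discs $\gamma(z)=(x_0+x_1z,\,y_0+y_1z)$ with $x_0$ near $0$ and $x_1$ near $1$. Since $\sigma=dx\wedge dy/x$, adding the residues at $z=0$ and $z=-x_0/x_1$ gives
$$\omega=\frac{dx_1}{x_1}\wedge dy_0+d\Big(\frac{x_0}{x_1}\Big)\wedge dy_1.$$
One checks directly that $\{x_0,y_0\}=x_0$. Each of the two residues has a pole along $x_0=0$, but their sum does not.
\end{ep}

\begin{ep}
Let $\sigma$ be a constant symplectic form on $\CC^n$, with Poisson bivector $\Pi$. The zero Poisson structure is the limit of $z\Pi$. Taking discs $\gamma(z)=\gamma^0+\gamma^1z$ we get $\omega(v,w)=\sigma(v^0,w^1)+\sigma(v^1,w^0)$. This is the realization $T^*\CC^n\to\CC^n$.
\end{ep}

\section{Existence of realizations over a dense open subset}\label{generic}

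When $\Pi$ is nowhere symplectic, a difficulty appears already at general points: the symplectic forms of the leaves need not come from a closed algebraic $2$-form on $P$. In this section $P$ is irreducible, of dimension $n$ and generic rank $r$. We remove the points of lower rank, and write $\cF\subset TP$ for the symplectic foliation and $\sigma$ for the leafwise symplectic form.

\begin{prop}\label{criterion}
The following are equivalent:
\begin{itemize}
\item[a)] Some non-empty Zariski open subset of $P$ has an algebraic realization.
\item[b)] There are a non-empty variety $Y$, a submersion $q\colon Y\to P$, an involutive subbundle $\cH\subset TY$ which $dq$ maps isomorphically onto $q^*\cF$, and a closed $2$-form $\beta$ on $Y$ with $\beta|_{\cH}=q^*\sigma$.
\end{itemize}
\end{prop}

\begin{proof}
Assume a), and let $p\colon S\to P$ be the corresponding Poisson submersion. The vector fields $X_{p^*f}$ span an involutive subbundle $\cH_0$ of rank $n$. The map $dp\colon\cH_0\to p^*\cF$ is onto; call its kernel $\cK$. Choose a locally closed subvariety $Y\subset S$ with $TY\oplus\cK=TS|_Y$. Then $q=p|_Y$, $\cH=\cH_0\cap TY$ and $\beta=\omega|_Y$ satisfy b), because $\omega(X_{p^*f},X_{p^*g})=p^*\{f,g\}$.

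Assume b). Let $\rho\colon S\to Y$ be the total space of the annihilator $\cH^\circ\subset T^*Y$, and let $\omega_0$ be the restriction to $S$ of the canonical form of $T^*Y$. Since $\cH$ is involutive, $S$ is coisotropic in $T^*Y$, and $d\rho$ maps $\ker\omega_0$ isomorphically onto $\cH$. We write $\tilde h\in\ker\omega_0$ for the lift of $h\in\cH$. Put
$$\omega=\omega_0+\rho^*\beta.$$
The map $v\mapsto\omega(\cdot,v)$ sends $\tilde h$ to $\rho^*\big(\beta(\cdot,h)\big)$, and it sends the vertical vectors isomorphically onto $\rho^*\cH^\circ$. As $\beta|_{\cH}$ is non-degenerate, these covectors span $\rho^*T^*Y$. So every vector in $\ker\omega$ is vertical, and hence zero. Thus $\omega$ is symplectic.

Let $\xi$ be a covector on $P$, and let $h\in\cH$ lie over $\sharp\xi$. By \eqref{sigma} the covector $q^*\xi-\beta(\cdot,h)$ annihilates $\cH$. So there is a vertical vector $w$ with $\omega(\cdot,\tilde h+w)=(q\circ\rho)^*\xi$. Since $\tilde h+w$ projects to $\sharp\xi$, the submersion $q\circ\rho$ is Poisson.
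\end{proof}

To verify condition b) we make $\sigma$ exact by adjoining finitely many transcendental functions. Let $k$ be a field of characteristic zero. A power series in $k[[y_1,\dots,y_r]]$ is \emph{D-finite} if its partial derivatives of all orders span a finite dimensional vector space over $k(y_1,\dots,y_r)$. We use two facts due to Lipshitz \cite{Li1,Li2}. The D-finite series form an algebra which contains the algebraic series. They are also closed under the Hadamard product, that is, under coefficientwise multiplication.

\begin{thm}\label{casimirs}
Suppose that $P$ has $n-r$ algebraically independent rational Casimirs. Then a dense open subset of $P$ has an algebraic realization.
\end{thm}

\begin{proof}
Let $k\subset\CC(P)$ be the field generated by these Casimirs, and let $x_1,\dots,x_r$ be a transcendence basis of $\CC(P)$ over $k$. The $k$-derivations $\partial_i=\partial/\partial x_i$ commute, and they span $\cF$ at the generic point, since $\cF$ has rank $r$ and kills $k$. Write $\sigma=\sum_{i<j}\sigma_{ij}\,dx_i\wedge dx_j$ along $\cF$.

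View $\CC(P)$ as the function field of a variety over $k$. Choose a closed point of this variety at which the $x_i$ are \'etale coordinates and the $\sigma_{ij}$ are regular. Its residue field $k'$ is finite over $k$. Taylor expansion at this point embeds $\CC(P)$ in the fraction field of $k'[[y_1,\dots,y_r]]$, where $y_i$ is $x_i$ minus its value at the point. Under this embedding $\partial_i$ becomes $\partial/\partial y_i$, and the $\sigma_{ij}$ become algebraic power series. Put
$$\theta_j=\sum_{i<j}\int_0^{y_i}\sigma_{ij}(0,\dots,0,t,y_{i+1},\dots,y_r)\,dt.$$
Since $\sigma$ is closed, the usual proof of the Poincar\'e lemma, one variable at a time, gives $\partial_i\theta_j-\partial_j\theta_i=\sigma_{ij}$ for $i<j$. The $i$-th integral equals $y_i$ times the Hadamard product of $\sigma_{ij}$ with the D-finite series
$$-\frac{\log(1-y_i)}{y_i}\prod_{l>i}\frac1{1-y_l}.$$
Hence every $\theta_j$ is D-finite.

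It follows that the field $L$ generated by $\CC(P)$, $k'$ and all derivatives of the $\theta_j$ is finitely generated over $\CC$. It is stable under the commuting derivations $\partial_i$. Let $Y$ be an affine variety with function field $L$. After shrinking $Y$, the inclusion $\CC(P)\subset L$ defines a submersion $q\colon Y\to P$. Shrinking further, the $\partial_i$ span an involutive subbundle $\cH$ which maps isomorphically onto $q^*\cF$, and $\beta=d\big(\sum_j\theta_j\,dx_j\big)$ is a regular $2$-form on $Y$. Since $\beta(\partial_i,\partial_j)=\sigma_{ij}$, Prop.~\ref{criterion} applies.
\end{proof}

For instance, Thm.~\ref{casimirs} applies to every Jacobian bracket on $\CC^n$, that is, one of the form $\{f,g\}=\det\partial(f,g,C_1,\dots,C_{n-2})/\partial(x_1,\dots,x_n)$ with polynomials $C_i$.

\begin{remark}
We do not know whether condition b) of Prop.~\ref{criterion} holds for every Poisson variety. A variety for which it fails would give a negative answer to question a) of the introduction. By Thm.~\ref{casimirs} such a variety cannot have a complete set of rational Casimirs.
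\end{remark}

\section{Non-existence of strict realizations}\label{strict}

We now answer question b). Let $Q=\PP^1\times\PP^1$, and let
$$E=(\CC^2\setminus\{0\})\times(\CC^2\setminus\{0\})\longrightarrow Q$$
be the standard principal bundle for the torus $T=\CC^*\times\CC^*$. The Euler vector fields $e_1,e_2$ of the two factors are sections of the Atiyah algebroid $TE/T$. They have zero anchor and commute with all sections. Hence
$$A=(TE/T)\big/\langle e_2-\sqrt2\,e_1\rangle$$
is an algebraic Lie algebroid of rank three over $Q$, and $e_1$ is a nowhere vanishing section of $A$.

The dual bundle $A^*$ carries the usual linear Poisson structure. Sections $a,b$ of $A$ are fiberwise linear functions on $A^*$, with $\{a,b\}=[a,b]$, and $\{a,f\}$ is the derivative of $f\in\cO_Q$ along the anchor of $a$. This bracket has degree $-1$ on $\operatorname{Sym}A$. Adjoin a central variable $w$ of degree one and multiply the bracket by $w$. The result has degree zero, so it defines a Poisson structure on
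$$P=\operatorname{Proj}_Q\big((\operatorname{Sym}A)[w]\big).$$
This is a $\PP^3$-bundle over $Q$ which contains $A^*$ as an open Poisson subvariety. We identify $Q$ with the zero section of $A^*$.

The obstruction comes from the following elementary case of the extension theorems for meromorphic functions (compare \cite{HM}).

\begin{lemma}\label{rational}
Let $\ell\subset\PP^3$ be a line, and let $g$ be a meromorphic function on a connected neighborhood of $\ell\times\ell$ in $\PP^3\times\PP^3$. Assume that $g$ is holomorphic at some point $o\in\ell\times\ell$. Then $g$ is rational.
\end{lemma}

\begin{proof}
The neighborhood contains $U\times U$ for some neighborhood $U$ of $\ell$. In each factor choose affine coordinates, centered at the corresponding component of $o$, whose three axes are so close to $\ell$ that their closures lie in $U$. We obtain six coordinates centered at $o$. Every line parallel to one of the six axes and passing close enough to $o$ has its closure in $U\times U$. The restriction of $g$ to this closure is a meromorphic function on $\PP^1$, hence rational.

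So on a small polydisc around $o$ the function $g$ is holomorphic and rational in each variable separately. By the classical theorem of Hurwitz and Weierstrass \cite[Ch.~IX]{BM}, such a function is rational.
\end{proof}

\begin{thm}\label{nosection}
The projective Poisson fivefold $P$ has an algebraic realization. No algebraic realization of $P$, of any dimension, admits a holomorphic section over $Q$. In particular $P$ has no strict algebraic realization.
\end{thm}

\begin{proof}
Let $V\subset Q$ be a Zariski open set over which $E$ is trivial. Then $A|_V=TV\oplus\cO_V e_1$, and rescaling $e_1$ is an automorphism of this Lie algebroid. It generates a Poisson vector field on $P|_V$. The general leaves are the level sets of the Casimir $e_1/w$, and this vector field is transverse to them. By Cor.~\ref{symm} each $P|_V$ has an algebraic realization, hence so does $P$.

Now let $p\colon S\to P$ be any algebraic realization, and suppose that $\epsilon\colon Q\to S$ is a holomorphic section over $Q$. Put $M=p^{-1}(Q)$. For a local section $a$ of $TE/T$, regarded as a linear function on $A^*$, the vector field $X_a$ is tangent to $Q$ and restricts there to the anchor of $a$. Hence $X_{p^*a}$ is tangent to $M$; we call its restriction $a_M$. The map $a\mapsto a_M$ preserves brackets, and it is $\cO_Q$-linear because linear functions vanish on $Q$. By the definition of $A$,
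\begin{equation}\label{relation}
(e_2)_M=\sqrt2\,(e_1)_M.
\end{equation}
Moreover $(e_1)_M$ vanishes nowhere, since $de_1\neq0$ along $Q$ and $p$ is a submersion.

We integrate this action near the units of the gauge groupoid $G=(E\times E)/T$. Let $\mathbf t,\mathbf s\colon G\to Q$ be induced by the first and second projections. For $a$ as above let $a_G$ be the vector field on $G$ induced by $(a,0)$. On the fiber product of $\mathbf t\colon G\to Q$ and $p\colon M\to Q$, the pairs $(a_G,a_M)$ span an involutive distribution. It projects isomorphically onto $\ker d\mathbf s$. The units form a compact submanifold of $G$ which is transverse to the $\mathbf s$-fibers and of complementary dimension. Therefore the small plaques of the distribution through the points $(1_y,\epsilon(y))$, $y\in Q$, fill out the graph of a holomorphic map $\phi\colon W\to M$. Here $W$ is a connected neighborhood of the units in $G$, and
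\begin{equation}\label{phi}
\phi(1_y)=\epsilon(y),\qquad d\phi(a_G)=a_M.
\end{equation}

The groupoid $G$ is the product of two copies of
$$\big((\CC^2\setminus\{0\})\times(\CC^2\setminus\{0\})\big)/\CC^*,$$
which is an open subset of $\PP^3$. The units form $\ell\times\ell$, where $\ell$ is the line $\{[u:u]\}$. The vector fields $(e_1)_G,(e_2)_G$ generate an algebraic action of $T$ on $\PP^3\times\PP^3$, given on each factor by $\lambda\cdot[u:v]=[\lambda u:v]$.

Fix $y\in Q$. Choose a rational function $F$ on the component of $S$ containing $\epsilon(Q)$, regular at $\epsilon(y)$, whose derivative along $(e_1)_M$ is non-zero at $\epsilon(y)$. Then $g=F\circ\phi$ is meromorphic on $W$ and holomorphic at $1_y$. By Lemma \ref{rational} it is a rational function on $\PP^3\times\PP^3$. By \eqref{relation} and \eqref{phi} it is killed by $(e_2)_G-\sqrt2\,(e_1)_G$. So its stabilizer in $T$ contains the subgroup $\{(e^{-\sqrt2\,\tau},e^{\tau}):\tau\in\CC\}$, which is Zariski dense in $T$. The stabilizer of a rational function is Zariski closed, hence $g$ is $T$-invariant, and $(e_1)_G(g)=0$. Evaluating at $1_y$ and using \eqref{phi}, this contradicts the choice of $F$.
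\end{proof}

\begin{remark}
The proof uses that $S$ is algebraic only to produce the function $F$. So it shows the following about any holomorphic realization of $P$ with a section $\epsilon$, such as the strict one of \cite{BX}. Every meromorphic function defined near $\epsilon(Q)$ is killed by $X_{p^*e_1}$ at those points of $\epsilon(Q)$ where it is holomorphic. In particular such functions never provide local coordinates at a point of $\epsilon(Q)$.
\end{remark}

\end{document}
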